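\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Recognition of compact graphs with quasiregular automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is compact if every doubly stochastic matrix commuting with its adjacency matrix is a convex combination of automorphisms. We solve the problem of characterizing and recognizing compact graphs when the automorphism group acts regularly on each of its orbits, as every abelian group does. Such a group is compact if and only if it is glued together along a tree from pieces of three explicit types. This gives a polynomial-time test, which applies in particular to all graphs with simple spectrum.
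\end{abstract}

\section{Introduction}

Replacing permutation matrices by doubly stochastic ones is a standard way of turning questions about symmetry into linear programs [e.g., Tinhofer (1986), Brualdi (1988), Aflalo, Bronstein and Kimmel (2015)]. A graph is \emph{compact} if the resulting polytope of fractional automorphisms has only integral vertices. Isomorphism to a compact graph can be decided by linear programming [Tinhofer (1991)], but no efficient way is known of telling whether a graph is compact.

The recognition problem is in coNP. Arvind et al.\ (2017) proved it to be P-hard and showed that all graphs identified by color refinement are compact. Regular graphs of prime order were treated by Schreck and Tinhofer (1988) and Godsil (1997). Evdokimov, Karpinski and Ponomarenko (1999) introduced compact permutation groups and determined the compact Frobenius groups; see also Baptista et al.\ (2026). For weighted graphs, Dym (2018) showed that compactness is generic when the symmetry group has exponent two and a faithful orbit, and that for some other groups it always fails.

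We consider graphs whose automorphism group is \emph{quasiregular}, meaning that it induces a regular group on every orbit. They include all graphs with an abelian automorphism group, hence all graphs with simple spectrum, as well as the colored graphs of Cai, F\"urer and Immerman (1992). The group may have exponential order. For this class we give a necessary and sufficient condition for compactness and show that it can be checked in polynomial time. The problem for arbitrary graphs is not settled here.

The main task is to classify the compact quasiregular groups. We show that they are precisely those obtained by repeated gluing from three types of pieces: (i) groups with a faithful regular orbit; (ii) groups whose minimal stabilizers have order two and whose cosets form complete bipartite graphs; and (iii) groups with six minimal stabilizers, forming one exceptional configuration in a central subgroup of order $16$. This extends to arbitrary families of quotients of a finite group the theorem of Vorob'ev (1962) on the extension of consistent marginal distributions, where only the first type occurs. A related integrality question for binary codes, with a different relaxation, was answered by Barahona and Gr\"otschel (1986); see also Kashyap (2008).

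For example, the group generated by a permutation with cycles of lengths $6$ and $15$ is compact, and it ceases to be so when a cycle of length $10$ is added. We shall also see that the Cai--F\"urer--Immerman graph of a $3$-edge-connected cubic graph is compact only for $K_4$ and $K_{3,3}$, which give the smallest pieces of types (ii) and (iii).

\section{Preliminaries and notation}

\subsection{Compact graphs and groups}
Let $G$ be a finite graph, possibly with colored vertices. We let $S(G)$ denote the polytope of doubly stochastic matrices which commute with its adjacency matrix and vanish between vertices of different colors. Identifying permutations with their matrices, $G$ is \emph{compact} if $S(G)$ is the convex hull of $\Aut(G)$. A permutation group is \emph{compact} if every doubly stochastic matrix in its linear span is in its convex hull. All doubly stochastic matrices in the span of $\Aut(G)$ belong to $S(G)$, so
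\begin{equation}\label{eq:graph}
G \text{ is compact}\iff S(G)\subseteq\operatorname{span}\Aut(G)\ \text{ and }\ \Aut(G)\text{ is compact}.
\end{equation}
A permutation group is quasiregular if and only if all its point stabilizers are normal.

\subsection{Systems of normal subgroups}
A \emph{system} is a finite group $\Gamma$ with a nonempty family of normal subgroups. Only the minimal members of the family matter. We call them \emph{lines} and their cosets \emph{blocks}. A subgroup is \emph{visible} if it contains a line, and the system is \emph{faithful} if the lines have trivial intersection. The point stabilizers of a quasiregular group form a faithful system.

We write $1_X$ for the indicator of a set and $\delta_g$ for that of a point. Let $F=F(\Gamma)$ be the real span of the indicators of blocks. It is invariant under translations, and it contains every function which is constant on the cosets of a visible subgroup.

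\begin{definition}
A system is \emph{exact} if every nonnegative function in $F$ is a nonnegative combination of indicators of blocks.
\end{definition}

In an exact system, a subgroup $H$ is visible if and only if $1_H\in F$.

For a normal subgroup $N$, the \emph{quotient} is the system on $\Gamma/N$ given by the subgroups $JN/N$, where $J$ runs through the lines. The \emph{restriction} is the system on $N$ given by the subgroups $J\cap N$. Averaging over $N$ shows that $F(\Gamma/N)$ is the space of $N$-invariant functions in $F$.

\subsection{Further notation}
The \emph{support} $\supp(B)$ of an element or subgroup $B$ is the set of lines not containing it. We put
\[
K(B)=\bigcap_{J\in\supp(B)}J,\qquad N(B)=\bigcap_{J\notin\supp(B)}J,
\]
an empty intersection being $\Gamma$. Thus $K(B)$ consists of the elements whose support is disjoint from $\supp(B)$, and $N(B)$ of those whose support is contained in it. A subgroup $B$ is \emph{closed} if $B=N(B)$, that is, if it is an intersection of lines. The quotient by a closed subgroup is faithful.

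Let the system be faithful. An element $a\ne1$ is \emph{indecomposable} if $\bigcap_J(J\cup aJ)=\{1,a\}$. For any other $g$ in this intersection, the supports of $g$ and $g^{-1}a$ are nonempty and partition that of $a$. Hence every element is a product of indecomposable elements with disjoint supports. Borrowing a term from matroid theory, we call the system \emph{round} if no two nonidentity elements have disjoint supports.

\section{Compactness and exactness}

Probability distributions $\mu_J$ on $\Gamma/J$, one for each line, are \emph{consistent} if $\mu_J$ and $\mu_{J'}$ always induce the same distribution on $\Gamma/JJ'$.

\begin{proposition}\label{p:dual}
A system is exact if and only if every consistent family is induced by a distribution on $\Gamma$. A quasiregular group is compact if and only if the system of its point stabilizers is exact.
\end{proposition}

\begin{proof}
By polyhedral duality, exactness means that every linear functional on $F$ which is nonnegative on blocks is a nonnegative combination of point evaluations.

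The operators which average over the lines are commuting projections, and $F$ is the sum of those joint eigenspaces which are fixed by at least one of them. On an eigenspace fixed by $J$, take the expectation under $\mu_J$. For a consistent family this does not depend on $J$. Consistent families therefore correspond to the functionals on $F$ which are nonnegative on blocks and equal to one on $1_\Gamma$. This gives the first assertion.

For a permutation group, the nonzero matrix entries, regarded as functions on the group, are the indicators of cosets of point stabilizers. The span of the group is thus the dual space of $F$, and the functionals just described are its doubly stochastic elements.
\end{proof}

\begin{proposition}\label{p:ops}
In an exact system the following hold.
\begin{enumerate}
\item[(i)] Every quotient, and the restriction to every visible normal subgroup, is exact.
\item[(ii)] If one block is chosen for each line and any two of them meet, then they have a common point.
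\item[(iii)] If $B_1,B_2$ are closed and have disjoint supports, then $\Gamma/B_1B_2$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
For a quotient, decompose a nonnegative function in $\Gamma$ and average. For the restriction to $L$, extend the function to an element of $F$, add a large multiple of $1_{\Gamma\setminus L}$, decompose and restrict. Part (ii) is Proposition~\ref{p:dual} applied to point masses.

For (iii), let $g\in JB_1B_2$ for every line $J$. Choose the block $gJ$ for $J\in\supp(B_1)$ and the block $J'$ for every other line $J'$. As $J\supseteq B_2$ and $J'\supseteq B_1$, we have $g\in JJ'$, so the blocks meet pairwise. A common point $g_1$ lies in $B_1$. Further, $g_1^{-1}g$ lies in every line outside $\supp(B_2)$, and hence in $B_2$.
\end{proof}

\begin{proposition}\label{p:two}
Suppose the system is exact, the trivial subgroup is not visible, and $\delta_g-\delta_h\in F$ for some $g\neq h$. Then every line has order two, and the product of any three generators of lines generates a line.
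\end{proposition}

\begin{proof}
We may take $h=1$. For a line $J$, decompose the nonnegative function $f=1_J-\delta_1+\delta_g$ into blocks. No block is a proper subset of $J$. Hence $g\notin J$ and every block used contains $g$, so the coefficients sum to one. Every block used then also contains $J\setminus\{1\}$. This set is therefore a coset of a proper subgroup of $J$, which forces $|J|=2$. For generators $r,s,t$ of lines we have
\[
1_{\gen r}-1_{r\gen s}+1_{rs\gen t}=\delta_1+\delta_{rst},
\]
so $\{1,rst\}$ contains a line.
\end{proof}

\section{Types of systems}

\subsection{Descriptions}
Three types of systems will be called \emph{basic}. Along with each we record its linear relations, using the following notion.

\begin{definition}
A \emph{circuit} is a nonzero function $\alpha$ on $\Gamma$ such that $T=\{g:\alpha(g)\ne0\}$ is the zero set of a nonnegative function in $F$, and the restrictions to $T$ of the functions in $F$ are precisely the functions on $T$ orthogonal to $\alpha$.
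\end{definition}

\subsubsection*{Regular systems}
The only line is the trivial subgroup. Then $F$ contains all functions, and the system is exact.

\subsubsection*{Bipartite systems}
There is a central elementary abelian $2$-subgroup $\Delta$ of order at least $8$, with a subgroup $\Delta_0$ of index two. Elements of $\Delta_0$ are \emph{even} and those of $\Delta\setminus\Delta_0$ are \emph{odd}. The lines are the subgroups $\gen r$ with $r$ odd.

Each coset of $\Delta$ consists of two cosets of $\Delta_0$, its \emph{halves}, and its blocks are the edges of the complete bipartite graph between them. So $F$ consists of the functions with equal sums on the two halves of each coset. The system is exact, because two nonnegative vectors with equal sums are the margins of a nonnegative matrix. The difference of the indicators of the two halves of a coset is a circuit.

\subsubsection*{Grid systems}
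Let $e_1,e_2,e_3$ be the nonzero vectors of $E=\mathbb F_2^2$. There is a central subgroup $\Delta\cong E\otimes E$, and the lines are
\[
R_i=e_i\otimes E,\qquad C_j=E\otimes e_j,\qquad 1\le i,j\le 3.
\]
We write $\Delta$ multiplicatively. Then $R_i\cap C_j$ has order $2$, and the subgroups strictly between a line and $\Delta$ are the nine products $R_iC_j$, of order $8$.

The six invertible $2\times2$ matrices, together with zero, form two complementary subgroups $U,U'$ of $\Delta$ of order $4$. Every line is a complement of both, so the lines are the graphs of the six isomorphisms $U\to U'$. Their $24$ cosets in $\Delta$ are thus the graphs of all $24$ bijections. Each coset of $\Delta$ is accordingly a $4\times4$ array whose blocks are the permutation matrices. The space $F$ consists of the functions whose eight row and column sums agree on each array, and the system is exact by the theorem of Birkhoff (1946).

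Two complementary $2\times2$ subarrays can be completed to a real array with equal row and column sums if and only if they have equal totals. The difference of their indicators is therefore a circuit.

\medskip
All basic systems are faithful and round. In each of them, a function orthogonal to the circuits just described belongs to $F$.

\subsection{Gluing of systems}

\begin{definition}
A \emph{split} of a faithful system is a pair $(B_1,B_2)$ of nontrivial closed subgroups such that every line contains at least one of them and $B_1B_2$ is visible. A faithful system is \emph{decomposable} if it is basic, or if it has a split for which $\Gamma/B_1$ and $\Gamma/B_2$ are decomposable.
\end{definition}

For a split we have $B_1\cap B_2=1$, so $\Gamma$ is the fiber product of the two quotients over $\Gamma/B_1B_2$. Moreover, $F=F(\Gamma/B_1)+F(\Gamma/B_2)$. The next result is the dual form of the usual gluing of marginals.

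\begin{proposition}\label{p:glue}
A system with a split is exact if and only if both quotients are exact. In particular, decomposable systems are exact.
\end{proposition}

\begin{proof}
Necessity is in Proposition~\ref{p:ops}. Conversely, let $f=f_1+f_2\ge0$ with $f_i\in F(\Gamma/B_i)$. Let $m_i$ be the function which on each coset of $B_1B_2$ equals the minimum of $f_i$ there. Then $m_i\in F$. The two minima are attained at a common point, so $m_1+m_2\geq0$. Each term of $f=(f_1-m_1)+(f_2-m_2)+(m_1+m_2)$ is now a nonnegative combination of blocks.
\end{proof}

\begin{proposition}\label{p:circ}
In a decomposable system, every function $h$ which is orthogonal to all circuits belongs to $F$.
\end{proposition}

\begin{proof}
We use induction, the basic case being known. Let $(B_1,B_2)$ be a split with decomposable quotients, and let $a\in B_1$ and $b\in B_2$ be indecomposable. The zero set of $\sum_J(1-1_{J\cup abJ})$ contains $1,a,b,ab$. It lies in $B_1B_2$, as some line does. If $g_1g_2$ belongs to it, with $g_i\in B_i$, then $g_1\in J\cup aJ$ and $g_2\in J\cup bJ$ for all $J$. So the zero set is exactly $\{1,a,b,ab\}$.

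On this set $F$ is orthogonal to $\delta_1-\delta_a-\delta_b+\delta_{ab}$, and it has dimension three by faithfulness. This function and its translates are therefore circuits. Since $B_1$ and $B_2$ commute and are generated by their indecomposable elements,
\[
h(g)-h(ga)-h(gb)+h(gab)=0\qquad\text{for all }g\in\Gamma,\ a\in B_1,\ b\in B_2.
\]
Hence $h=h_1+h_2$ with $h_i$ invariant under $B_i$.

Let $\alpha$ be a circuit of $\Gamma/B_1$, carried by the zero set $\bar T$ of a nonnegative $\omega_1\in F(\Gamma/B_1)$. Take a function in $F(\Gamma/B_2)$ which is injective on $\Gamma/B_2$, and subtract its minimum on each coset of $B_1B_2$. The result $\omega_2\in F$ vanishes on exactly one coset of $B_2$ in each coset of $B_1B_2$. So the zero set $T$ of $\omega_1+\omega_2$ maps bijectively onto $\bar T$. On $T$, every $B_2$-invariant function agrees with a $B_1B_2$-invariant one, and the latter belongs to $F(\Gamma/B_1)$. It follows that $\alpha$ lifts to a circuit on $T$ which is orthogonal to $h_2$. Thus $h_1$ is orthogonal to $\alpha$, and $h_1\in F$ by induction. Likewise $h_2\in F$.
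\end{proof}

As for decomposable hypergraphs, the pieces can be arranged in a junction tree.

\begin{proposition}\label{p:tree}
For a decomposable system there is a tree, with a normal subgroup $P_v$ at each node $v$, such that:
\begin{enumerate}
\item[(i)] each $\Gamma/P_v$ is basic;
\item[(ii)] every visible subgroup contains some $P_v$;
\item[(iii)] for each edge $vw$, the intersections $Q$ and $Q'$ of the subgroups $P_u$ over the two sides of the edge are nontrivial, and $QQ'=P_vP_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
A basic system needs one node. Otherwise take trees for $\Gamma/B_1$ and $\Gamma/B_2$ and pull their subgroups back to $\Gamma$. By (ii) and faithfulness, the intersections over these trees are $B_1$ and $B_2$. Each tree has a node whose subgroup lies in $B_1B_2$, and we join two such nodes. Then (i) and (ii) hold, as does (iii) for the new edge.

For an edge of the first tree, let $Q'$ belong to the side containing the chosen node. It is replaced by $Q'\cap B_2$. From $B_1\subsetneq Q'\subseteq B_1B_2$ we get $Q'=B_1(Q'\cap B_2)$. So $Q'\cap B_2\neq1$, and its product with $Q\supseteq B_1$ is still $QQ'$. The second tree is treated in the same way.
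\end{proof}

\section{Equivalence of exactness and decomposability}

We prove the converse of Proposition~\ref{p:glue} by induction. Throughout Sections~\ref{s:non} and~\ref{s:round}, $\Gamma$ is a faithful exact system, and all faithful exact systems on smaller groups are assumed to be decomposable.

\subsection{Systems which are not round}\label{s:non}
The two results of this section play the role of the theorem of Dirac (1961) that minimal separators in chordal graphs are complete.

\begin{proposition}\label{p:sep}
If $a$ and $b$ are indecomposable and have disjoint supports, then $H=K(a)K(b)$ is visible.
\end{proposition}

\begin{proof}
Put $A=N(a)\subseteq K(b)$ and $B=N(b)\subseteq K(a)$. By Proposition~\ref{p:ops}, $\Gamma_0=\Gamma/AB$ is faithful and exact, hence decomposable. Suppose $H$ is not visible. Then Proposition~\ref{p:circ} gives a circuit $\alpha$ of $\Gamma_0$ which is not orthogonal to $1_{H/AB}$. Let $T$ be the set carrying it. For a function $r$ on $\Gamma$, let $m(r)$ be the function on $\Gamma_0$ giving the minimum of $r$ on each coset.

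We first find a $B$-invariant $r\in F$ with $\gen{\alpha,m(r)}\ne0$. Let $F_a$ be the span of the blocks of the lines in $\supp(a)$. Its elements are $B$-invariant. Since $a$ is indecomposable, the zeros in $AB$ of
\[
r_0=\sum_{J\in\supp(a)}(1-1_{J\cup aJ})
\]
form the set $B\cup aB$. Choose $r$ close to $r_0$ and generic in the hyperplane of $F_a$ given by $r(1)=r(a)$. Its minimum on $AB$ is still attained at $1$ and $a$. By genericity, $r(g)=r(g')$ can hold only if the functional $f\mapsto f(g)-f(g')$ on $F_a$ is a multiple of $f\mapsto f(1)-f(a)$.

Fix $J_0\in\supp(a)$, and for small $\varepsilon>0$ put
\[
\kappa=2m(r)-m(r+\varepsilon1_{J_0})-m(r-\varepsilon1_{J_0}).
\]
This equals $\varepsilon$ on those cosets where $r$ attains its minimum both at some $g\in J_0$ and at some $g'\notin J_0$, and it vanishes elsewhere. In particular $\kappa\ne0$. For such $g,g'$ the above multiple is one. Taking $f=1_J$ then shows that $g\in J$ for all $J\in\supp(a)$, so $g\in K(a)$. Thus $\kappa$ vanishes outside $H/AB$, and the sum of its translates by $H$ is a positive multiple of $1_{H/AB}$. The latter is therefore a linear combination of functions $m(r)$ with $r\in F_a$, and one of these is not orthogonal to $\alpha$.

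The sum of all translates of $m(r)$ is constant and so is orthogonal to $\alpha$. Hence $\gen{\alpha,m(r)}$ takes both signs as $r$ varies, and the same holds with $a$ and $b$ interchanged. After scaling we obtain a $B$-invariant $r_1\in F$ and an $A$-invariant $r_2\in F$ with
\begin{equation}\label{eq:signs}
\gen{\alpha,m(r_1)}=1,\qquad \gen{\alpha,m(r_2)}=-1.
\end{equation}
Now $m(r_1+r_2)=m(r_1)+m(r_2)$ is orthogonal to $\alpha$. By the definition of a circuit, some $\psi\in F(\Gamma_0)$ equals it on $T$ and is no larger elsewhere. So $f=r_1+r_2-\psi$ is nonnegative and has a zero in every coset belonging to $T$.

Every line contains $A$ or $B$. Exactness thus gives $f=f_1+f_2$ with nonnegative $f_1,f_2\in F$, invariant under $B$ and $A$, respectively. The function $r_1-f_1=f_2-r_2+\psi$ is invariant under both and so lies in $F(\Gamma_0)$. As $m(f_1)$ vanishes on $T$, we have $m(r_1)=r_1-f_1$ there. This contradicts~\eqref{eq:signs}.
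\end{proof}

\begin{proposition}\label{p:split}
If $\Gamma$ is not round, then it has a split.
\end{proposition}

\begin{proof}
There is an indecomposable $a$ with $K(a)\ne1$. Write $K(a)=BB'$, where $B,B'$ are normal subgroups of $\Gamma$ with disjoint supports and $B$ is minimal subject to $B\ne1$. Then $B$ is closed, because $N(B)\subseteq BB'$ and $N(B)\cap B'=1$. The closed subgroup $P=K(B)$ contains $a$ and $B'$, and every line contains $B$ or $P$. It remains to show that $BP$ is visible. Propositions~\ref{p:ops}(iii) and~\ref{p:sep} give
\begin{gather}
\textstyle\bigcap_J JBP=BP,\label{eq:faith}\\
BK(b)=K(a)K(b)\text{ is visible for every indecomposable }b\in B.\label{eq:vis}
\end{gather}

Take a tree for $\Gamma/P$ as in Proposition~\ref{p:tree} and pull its subgroups back to $\Gamma$. Since $\Gamma/P_v$ is round, of two elements with disjoint supports at least one lies in $P_v$. In particular $b\notin P_v$ implies $K(b)\subseteq P_v$. If the tree has only one node, then $P_v=P$ and \eqref{eq:vis} finishes the proof. So suppose it has more.

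We claim that, for every edge,
\begin{equation}\label{eq:edge}
B\cap QQ'=(B\cap Q)(B\cap Q')\ne B.
\end{equation}
Let $qq'\in B$ with $q\in Q$ and $q'\in Q'$. Each $JP$ contains $Q$ or $Q'$, so $q\in JBP$ for all $J$. By \eqref{eq:faith}, $q\in BP$. As $P\subseteq Q\cap Q'$, we may adjust the factors so that $q\in B$, which proves the equality. Every line in $\supp(B)$ contains $P$, and hence $Q$ or $Q'$. So $B\cap Q$ and $B\cap Q'$ have disjoint supports. If their product were $B$, minimality would give $B\subseteq Q$, say. All lines in $\supp(B)$ would then contain $Q'$, whereas $Q'\supsetneq P$. This proves \eqref{eq:edge}.

Next consider a path from $v$ to $w$. Let $Q_i,Q_i'$ belong to its $i$th edge, with $Q_i$ on the side of $v$, and put $S_i=Q_iQ_i'$ for $1\le i\le k$. The $Q_i$ decrease and the $Q_i'$ increase with $i$. We show by induction on $k$ that some $b\in B$ lies in none of the $S_i$.

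Put $Q_0=\Gamma$ and let $j<k$ be largest such that $B\cap Q_j$ contains an element $c\notin S_k$. It exists by \eqref{eq:edge}. Take $b'\in B$ outside $S_1,\dots,S_j$, and let $b$ be one of $b',b'c$ which is outside $S_k$. Since $c$ lies in each of $S_1,\dots,S_j$, the element $b$ lies in none of them. For $j<i<k$, both $B\cap Q_i$ and $B\cap Q_i'$ lie in $S_k$, so $b\notin S_i$ by \eqref{eq:edge}.

Factor $b$ into indecomposable elements with disjoint supports. These belong to $B$. At each node $u$ at most one factor is outside $P_u$. For each $i$ some factor is outside $S_i$, and so is outside the subgroups at both ends of the $i$th edge. It must be the same factor all along the path. Applying \eqref{eq:vis} to it shows that $BP_v\cap BP_w$ is visible.

The sets $\mathcal T_v=\{u:P_u\subseteq BP_v\}$ therefore meet pairwise. Each is a subtree, because for an edge between $u$ and $u'$ the subgroups at its ends lie in $QQ'\subseteq P_uP_{u'}$. By the Helly property of subtrees they have a common node $u$. Then
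\[
P_u\subseteq\bigcap_vBP_v\subseteq\bigcap_JJBP=BP,
\]
so $BP$ equals the visible subgroup $BP_u$.
\end{proof}

\subsection{Round systems}\label{s:round}
Now let $\Gamma$ be round and not regular. Choose a maximal proper normal subgroup $L$ containing a line. Every line $J$ is either \emph{inner}, with $J\subseteq L$, or \emph{outer}, with $JL=\Gamma$. Let $M$ be the intersection of the inner lines.

The restriction to $L$ is faithful, exact and round. A round system has no split, so by induction the restriction is basic. We call its lines \emph{traces}. They are normal in $\Gamma$, and the subgroup $\Delta$ of a bipartite or grid restriction is central in $\Gamma$, being generated by normal subgroups of order two. Every line contains a trace. If all traces are visible, then they are the lines, and $\Gamma$ is basic.

\begin{proposition}\label{p:big}
Let $1\neq n\in M$ and let $\Sigma\ne L$ be a coset of $L$. Every trace $R$ with $n\notin R$ equals $J_R\cap L$ for a unique line $J_R$, and these lines make up $\supp(n)$. The sets $D_R=J_R\cap\Sigma$ are cosets of $R$ and have no common point, but $D_R$ meets $D_{R'}$ whenever $n\notin RR'$.
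\end{proposition}

\begin{proof}
Let $J,J'\in\supp(n)$, so that both are outer. Put $R=J\cap L$ and $R'=J'\cap L$, and suppose $n\notin RR'$. The function $h=1_{JR'}-1_{J'R}$ vanishes on $L$. Only blocks of inner lines can occur in a decomposition of $h+1_{\Gamma\setminus L}$, so $h$ is invariant under $n$. On a coset of $L$, it is the difference of the indicators of two cosets of $RR'$, and invariance forces these to coincide. Hence $J\cap J'$ meets every coset of $L$.

Given $J\in\supp(n)$, apply this to any line $J'$ for which $R'$ is a trace contained in $R$. We obtain $J'=(J\cap J')R'\subseteq J$, so $J'=J$. This proves the first assertion. A common point of the sets $D_R$ would be a nonidentity element whose support is disjoint from that of $n$.
\end{proof}

\begin{proposition}\label{p:small}
If $M=1$ and the trace $R$ is not visible, then $\Gamma/R$ is bipartite and has a line inside $L/R$.
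\end{proposition}

\begin{proof}
Let $J$ be a line with $J\cap L=R$, and let $j\in J\setminus L$. The function
\[
f=1_J-1_{jL}+\sum_{X\text{ inner}}(1_{jL}-1_{jX})
\]
is nonnegative because $M=1$, and $f(1)=1$, $f(j)=0$. By exactness there is a line $J'\subseteq J\cup jL$ with $j\notin J'$. Minimality of $R$ gives $J'\cap L=R$, so $J'$ is outer. The proper subgroup $J\cap J'$ of $J'$ contains all of $J'\setminus jL$, which forces $|\Gamma/L|=2$.

Thus $J/R$ and $J'/R$ are distinct lines of order two, and Proposition~\ref{p:two} applies to $\Gamma/R$. The generators of its lines are central involutions, closed under triple products. They form a coset of an elementary abelian group. A third line lies in the visible subgroup $L/R$, so this coset has at least four elements.
\end{proof}

\begin{proposition}\label{p:bip}
If the restriction to $L$ is regular or bipartite, then $\Gamma$ is basic.
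\end{proposition}

\begin{proof}
If the restriction is regular, it has the single trace $R=1$. Proposition~\ref{p:big} excludes $M\ne1$, and $\Gamma$ is bipartite by Proposition~\ref{p:small}. Let the restriction be bipartite. We index its traces by the odd elements generating them.

\emph{Suppose first that there is $1\ne n\in M$.} The sets $D_r$ are distinct edges of a bipartite graph and have no common point. So two of them, $D_r$ and $D_{r'}$, are disjoint, and Proposition~\ref{p:big} gives $n=rr'$. For every other odd $s$, the edge $D_s$ meets both. At most two edges can do so. Hence the odd elements are $r$, $r'=nr$, $s$ and $s'=ns$, and their four edges form a cycle.

The groups $J_s\cap J_r$ and $J_s\cap J_{r'}$ are distinct subgroups of index two in $J_s$, each isomorphic to the simple group $\Gamma/L$. Their intersection has index two in each, so $|\Gamma/L|=2$. The common point $j$ of $D_r$ and $D_s$ is then a central involution, and
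\[
J_r=\gen{r,j},\qquad J_s=\gen{s,j},\qquad J_{r'}=\gen{nr,sj},\qquad J_{s'}=\gen{ns,rj}.
\]
Consequently
\begin{equation}\label{eq:four}
1_{J_r}+1_{J_{r'}}-1_{J_s}-1_{J_{s'}}=1_{r\gen n}-1_{s\gen n}.
\end{equation}
The subgroup $\gen n$ contains no trace, so by Proposition~\ref{p:two} all lines of $\Gamma/\gen n$ have order two. Thus one of $\gen{n,r}$ and $\gen{n,s}$ is visible, and by \eqref{eq:four} both are. Every line outside $\supp(n)$ contains one of them, and no trace is visible. So these two subgroups are the remaining lines. Identifying $n,r,s,j$ with $e_1\otimes e_1$, $e_1\otimes e_2$, $e_2\otimes e_1$, $e_2\otimes e_2$ shows that $\Gamma$ is a grid system.

\emph{Suppose next that $M=1$.} If two traces are visible, Proposition~\ref{p:two} shows that all lines are traces, and $\Gamma$ is bipartite. We assume that at most one is visible and derive a contradiction.

Take a trace $N=\gen r$ which is not visible. Then $\Gamma/N$ is bipartite. Call an element of $\Gamma$ $r$-even or $r$-odd according to its image there, and let $\Delta_r$ be the group of all such elements. Every visible subgroup contains an $r$-odd element. The element $r$ is $r$-even and is a product of three other odd elements of the restriction. So one of these, $r'$, is not $r$-odd. Hence $\gen{r'}$ is not visible, and by Proposition~\ref{p:small} it lies in at least four visible subgroups of order four. Choose an $r$-odd element in each. These are distinct modulo $\gen{r'}$, so two of them, $x$ and $y$, are distinct modulo $\gen{r,r'}$. For every $r$-even $g$, the function
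\begin{align*}
f&=1_{\gen{r',x}}+1_{r\gen{r',y}}-1_N+1_{gN}\\
&=1_{gN}+1_{r'N}+\delta_x+\delta_{ry}+\delta_{r'x}+\delta_{r'ry}
\end{align*}
is nonnegative and lies in $F$. If $r'$ is $r$-even, take $g=r'$. Otherwise $r'\notin\Delta_r$, and we take $g\notin N\cup x^{-1}yN$. This is possible as there are at least four $r$-even cosets of $N$.

In either case $f$ vanishes outside $\Delta_r\cup r'\Delta_r$. In each of these cosets, the points where $f>0$ form a single coset of $N$ in one half, and lie in distinct cosets of $N$ in the other half. Consider a block of a line $J$ in a decomposition of $f$, and an $r$-odd $z\in J$. Multiplication by $z$ preserves the block and interchanges the halves. It follows that $r\notin J$, and that the block meets each coset of $\Delta_r$ in a pair $\{h,hz\}$ or not at all.

If all the blocks had two elements, they would be cosets of the only visible trace, and $f$ would be invariant under an $r$-odd element. The description of $f$ rules this out. So $r'\notin\Delta_r$, and some block meets both cosets. Then both $gz$ and $z$ lie in $xN\cup yN$. As $\Delta_r/N$ is elementary abelian, $g\in N\cup x^{-1}yN$, contrary to its choice.
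\end{proof}

\begin{proposition}\label{p:grid}
If the restriction to $L$ is a grid system, then so is $\Gamma$.
\end{proposition}

\begin{proof}
We first show that $M$ meets every trace trivially. Otherwise we may assume $n=e_1\otimes e_1\in M$. The traces not containing $n$ are $R_2,R_3,C_2,C_3$, and $n\notin R_iC_j$ for $i,j\in\{2,3\}$. So $D_{R_i}$ meets $D_{C_j}$ for these indices. The four sets lie in one coset of $\Delta=R_2R_3$, so $D_{R_2}$ and $D_{R_3}$ share a point $g$. Then $D_{C_j}\subseteq gR_2C_j\cap gR_3C_j=gC_j$. Thus $g$ lies in all four sets, contradicting Proposition~\ref{p:big}.

Let $Z$ be the set of cells $(i,j)$ of a $3\times3$ table for which some inner line $X$ satisfies $X\cap\Delta\subseteq R_iC_j$. We claim that, for $i'\ne i$ and $j'\ne j$,
\begin{equation}\label{eq:corner}
(i,j'),(i',j)\in Z\quad\Longrightarrow\quad R_iC_j\text{ is visible, and so }(i,j)\in Z.
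\end{equation}
Put $N=R_i\cap C_j$ and work in $\Gamma/N$, where $R_i/N=\gen a$ and $C_j/N=\gen b$. The image of each trace contains $a$ or $b$, so these have disjoint supports. Take a line $J$ with $J\cap L=C_j$ and an inner line $X$ with $X\cap\Delta\subseteq R_{i'}C_j$. Neither $J$ nor $XN$ contains $R_i$, and their intersection lies in $C_j$. Hence $K(a)=\gen b$, and by symmetry $K(b)=\gen a$. It follows that $\Gamma/N$ is faithful. Since $N(a)\subseteq K(b)$ and $N(b)\subseteq K(a)$, both elements are indecomposable. Proposition~\ref{p:sep}, applied to $\Gamma/N$, gives \eqref{eq:corner}.

For an inner line $X$, the group $X\cap\Delta$ is a trace, a product $R_iC_j$ or $\Delta$. If $Z$ lay within row $i$, every inner line would therefore contain $R_i$, which we have excluded. The same holds for columns. So we may assume $(1,1),(2,2)\in Z$. By \eqref{eq:corner}, the four subgroups $R_iC_j$ with $i,j\le2$ are visible. Their intersection is trivial, so $M=1$.

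By Proposition~\ref{p:small}, each trace now has index at most two in a visible subgroup of $L$. Hence $Z$ meets every row and column. Repeated use of \eqref{eq:corner} shows that all nine $R_iC_j$ are visible. Finally $2\cdot1_{R_i}=\sum_j1_{R_iC_j}-1_\Delta$ belongs to $F$, and likewise for $C_j$. So all traces are visible.
\end{proof}

A faithful exact system is thus basic, by Propositions~\ref{p:bip} and~\ref{p:grid}, or has a split, by Proposition~\ref{p:split}. In the second case both quotients are smaller, faithful and exact. This completes the induction, and with Propositions~\ref{p:dual} and~\ref{p:glue} we obtain the classification.

\begin{theorem}\label{t:main}
A faithful system is exact if and only if it is decomposable. In particular, a quasiregular permutation group is compact if and only if the system of its point stabilizers is decomposable.
\end{theorem}

\subsection{Recognition}
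We use two standard algorithmic facts. For a rational polytope given by inequalities, one can optimize a linear function, and find a vertex or detect emptiness, in polynomial time [Gr\"otschel, Lov\'asz and Schrijver (1988)]. For permutation groups given by generators, one can compute orders, point stabilizers and intersections of normal subgroups, and test membership, in polynomial time [Furst, Hopcroft and Luks (1980), Seress (2003)].

\begin{theorem}\label{t:alg}
There is a deterministic polynomial-time algorithm which decides, for an arbitrary vertex colored graph $G$, whether $G$ is compact with a quasiregular automorphism group.
\end{theorem}

\begin{proof}
We find automorphisms by the method of Tinhofer (1991). Order the vertices as $v_1,\dots,v_n$. For each $i$ and each vertex $w$, consider the face of $S(G)$ on which $v_1,\dots,v_{i-1}$ are fixed and $v_i$ is sent to $w$. If it is nonempty, compute a vertex of it, and reject if that vertex is fractional. If no rejection occurs, the matrices found are coset representatives for a stabilizer chain of $\Gamma=\Aut(G)$, and so generate $\Gamma$.

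Reject unless all point stabilizers are normal. Compute a basis of the span of $\Gamma$ by multiplying by generators until the span stops growing. Test by linear programming whether it contains $S(G)$, and reject if not. By \eqref{eq:graph} it remains to decide whether the system of stabilizers is exact. We represent subgroups of quotients by their preimages in $\Gamma$.

Whether a system is basic can be checked directly. If it is not, then for each line $J$ form a graph on the lines, joining $J'$ and $J''$ when $J\not\subseteq J'J''$. For each component $\mathcal C$ of this graph, test whether
\[
B_1'=\bigcap_{J'\in\mathcal C}J',\qquad B_2'=\bigcap_{J''\notin\mathcal C}J''
\]
is a split. If a split is found, apply the procedure to both quotients, as Proposition~\ref{p:glue} permits. Otherwise reject.

To justify the rejection, suppose the system is exact and not basic. By Theorem~\ref{t:main} it has a split $(B_1,B_2)$. Take a line $J\subseteq B_1B_2$, with $J\supseteq B_2$, say. No edge of the graph for $J$ leaves $\supp(B_2)$, so this set contains a component $\mathcal C$. Then $B_1'\supseteq B_1\ne1$. For $g\in J$, the blocks $gJ'$ with $J'\in\mathcal C$ and $J''$ with $J''\notin\mathcal C$ meet pairwise. By Proposition~\ref{p:ops}(ii), $g\in B_1'B_2'$. So $B_1'B_2'$ is visible, and $B_2'\neq1$ because $J\not\subseteq B_1'$. The procedure therefore finds a split.

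For the running time, consider any split of a system with $\ell$ lines, with $J$ as above. The lines of $\Gamma/B_2$ come from lines containing $B_2$. Those of $\Gamma/B_1$ come from the other lines and from $J$. The quotients thus have at most $\ell+1$ lines together, so the sum of $\ell-1$ over one level of the recursion never increases. A faithful system with one line is regular. Hence fewer than $n$ systems are split at each level, and there are at most $1+\log_2n!$ levels.
\end{proof}

\begin{corollary}
Compactness is decidable in polynomial time for graphs with an abelian automorphism group, and in particular for graphs with simple spectrum. The problem in Theorem~\ref{t:alg} is P-complete.
\end{corollary}

\begin{proof}
Abelian groups are quasiregular. If the spectrum is simple, all automorphisms are diagonal in an eigenbasis and so commute. Arvind et al.\ (2017) give a uniform AC$^0$ reduction from the monotone circuit value problem with the following property. For a positive instance, color refinement separates all vertices of the resulting graph, which is thus compact with trivial group. For a negative instance, the graph is not compact.
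\end{proof}

\section{Examples}

We return to the cyclic group of order $30$. With orbits of lengths $6$ and $15$, the lines have orders $5$ and $2$. They form a split with regular quotients, so the group is compact. An orbit of length $10$ adds a line of order $3$. Three lines of different prime orders admit no split and do not form a basic system, so compactness is lost.

For a second example, let $H$ be a simple $3$-edge-connected cubic graph on $m$ vertices. Let $\Gamma$ be its binary cycle space, of order $2^{m/2+1}$. For a vertex $v$ or an edge $e$, let $J_v$ or $J_e$ be the subgroup of elements avoiding it. The Cai--F\"urer--Immerman graph $G$ has color classes $\Gamma/J_v$ of size four and $\Gamma/J_e$ of size two, with adjacency given by inclusion. Its automorphism group is $\Gamma$, and the lines are the $J_v$.

The edges of $H$ define distinct nontrivial characters of $\Gamma$. A matrix in $S(G)$ acts on $\Gamma/J_e$ by scaling the character of $e$, and it acts on $\Gamma/J_v$ by the same scalings for the three edges at $v$. It thus lies in the span of $\Gamma$, and $G$ is compact if and only if $\Gamma$ is.

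Suppose there were a split, with $J_v\subseteq B_1B_2$. The edges leaving the vertex set $\supp(B_2)$ would define characters trivial on $J_v$. There are at least three, so they would be the edges at $v$, and one side of the cut would be $\{v\}$. But each side contains a cycle. By Theorem~\ref{t:main}, $G$ is therefore compact only if the system is basic. Since the lines have index four, this requires $m\le6$. For $K_4$ the system is bipartite, and for $K_{3,3}$ it is a grid. The prism has two disjoint triangles, so its system is not round. Hence $G$ is compact precisely when $H$ is $K_4$ or $K_{3,3}$.

\section{Discussion}

Theorem~\ref{t:main} describes all compact quasiregular groups, and Theorem~\ref{t:alg} turns the description into an efficient test for graphs. The algorithm uses $G$ only through the linear description of $S(G)$. It therefore applies unchanged to directed graphs and to graphs with rational weights, which is the setting of convex graph matching.

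By Proposition~\ref{p:dual}, the classification also answers a marginal problem. Consistent distributions on a faithful family of quotients of a finite group always have a common extension exactly when the family is decomposable. In the theorem of Vorob'ev (1962) the quotients are coordinate projections of a product. The bipartite and grid systems are the only new pieces which appear when algebraic relations between the coordinates are allowed.

The recognition of arbitrary compact graphs remains open. Our proofs use normality of the stabilizers throughout, and further pieces are needed without it, since complete graphs and cycles are compact [Birkhoff (1946), Tinhofer (1986)]. Proposition~\ref{p:sep} itself fails for two disjoint transpositions in the symmetric group on four points. It would be interesting to know whether every compact permutation group is nevertheless glued along a tree from an explicit list of pieces.

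\end{document}
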